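\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}

\title[Hyperquotient singularities with large mld]
{Hyperquotient singularities with large minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-dimensional hyperquotient singularity in characteristic zero with minimal log discrepancy at least $n-1$ is smooth or compound Du Val.
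We also prove Shokurov's smoothness conjecture for hyperquotient singularities in every characteristic, allowing wild non-linear actions.
More precisely, if a finite group acts freely in codimension one on a smooth germ in characteristic $p$, then the minimal log discrepancy of the quotient is at most $n$ minus the $p$-rank of the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal log discrepancy is expected to be largest at the mildest singularities.
The following conjecture makes this precise for its two largest integral values.
We work over an algebraically closed field $k$, whose characteristic is arbitrary unless it is specified.

\begin{conj}\label{conj:main}
Let $X$ be a normal $\bQ$-Gorenstein variety of dimension $n\ge 2$, and let $x\in X$ be a closed point.
\begin{enumerate}
\item We have $\mld_x(X)\le n$.
\item If $\mld_x(X)>n-1$, then $X$ is smooth at $x$.
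\item If $\operatorname{char}k=0$ and $\mld_x(X)=n-1$, then $x\in X$ is a compound Du Val singularity.
\end{enumerate}
\end{conj}

Parts (1) and (2) are due to Shokurov \cite{Sho88}.
In the situation of (3), he conjectured the weaker conclusion that $X$ is Gorenstein (see \cite[Conjecture 4.1]{NS22b}).
The stronger form (3) is suggested by the case of dimension three.
In characteristic zero, the following results are known.
\begin{itemize}
\item In dimension three, the conjecture follows from the work of Reid \cite{Rei80}, Kawamata \cite{Kaw93} and Markushevich \cite{Mar96}.
\item For local complete intersections, it follows from inversion of adjunction \cite{EM04} and the classification by Ishii and Reguera \cite{IR13}. See also \cite{Mas97} for hypersurfaces.
\item Ambro \cite{Amb99} proves (1) and (2) for toric varieties.
\item Nakamura and Shibata \cite{NS22b} prove (1), (2) and the Gorenstein version of (3) for quotient singularities. They also prove the last statement for toric varieties.
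\item A proof of (1) in general is given in the preprint \cite{Lan26} of Landi, which does not treat (2) or (3). We do not use it.
\end{itemize}

This paper settles Conjecture \ref{conj:main} for \emph{hyperquotient singularities}.
These are the quotients of normal local complete intersections by finite groups acting freely in codimension one (Definition \ref{defi:hq}).
The group is arbitrary, and the equations need not be invariant or semi-invariant.
We do not prove the conjecture for arbitrary singularities.

\begin{thm}[$=$ Theorem \ref{thm:cDV}]\label{intro:cDV}
Suppose that $\operatorname{char}k=0$, and let $x\in X$ be a hyperquotient singularity of dimension $n\ge 2$.
If $\mld_x(X)\ge n-1$, then $x\in X$ is smooth or compound Du Val.
\end{thm}

As an application, we extend the theorems of Reid and Kawamata on three-dimensional terminal singularities to hyperquotient singularities of any dimension.

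\begin{thm}[$=$ Theorem \ref{thm:index}]\label{intro:index}
Suppose that $\operatorname{char}k=0$.
Let $x\in X$ be a singular hyperquotient point of dimension $n\ge2$ and index $r$ with $\mld_x(X)>n-2$.
Then its index one cover is smooth or compound Du Val.
If $K_X$ is Cartier in codimension two, then $\mld_x(X)=n-2+\frac1r$.
\end{thm}

In characteristic $p$, Conjecture \ref{conj:main}(1)(2) is known for local complete intersections by \cite{IR17}.
For a linear action of $\bZ/p\bZ$, the discrepancies of the quotient are computed by Yasuda \cite{Yas14,Yas19}.
However, a wild action on a smooth germ cannot be linearized in general, and no comparable explicit formula is available for such actions (cf.\ \cite{Yas16}).
The next theorem has no linearity assumption.

\begin{thm}[$=$ Theorem \ref{thm:smooth}]\label{intro:smooth}
Let $x\in X$ be a hyperquotient singularity of dimension $n\ge2$, presented as $Y/G$ at the image of a fixed point $y$.
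\begin{enumerate}
\item If $X$ is singular at $x$, then $\mld_x(X)\le n-1$.
\item Suppose that $\operatorname{char}k=p>0$, that $Y$ is smooth at $y$, and that $G$ contains $(\bZ/p\bZ)^{\kappa}$.
Then $\mld_x(X)\le n-\kappa$. In particular, $X$ is not log canonical at $x$ if $\kappa>n$.
\end{enumerate}
\end{thm}

All three theorems are proved with twisted arcs, that is, equivariant maps from a ramified cover of the formal disc.
Twisted arcs were introduced for quotient singularities by Denef and Loeser \cite{DL02}.
They were applied to hyperquotient singularities by Nakamura and Shibata \cite{NS22a,NS25,NS26}.

In characteristic zero, the twisted arcs attached to an element $g\in G$ give an upper bound for $\mld_x(X)$.
We add the bounds for $g$ and $g^{-1}$.
After a reduction to simple groups acting on a hypersurface, the resulting inequality forces the equation to be invariant and every $g\ne1$ to be a bireflection.
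It follows that the quotient is again a local complete intersection.

In the wild case, we use only weakly ramified covers of the disc.
The maximal ideal of such a cover is free over the group ring (cf.\ \cite{Koc04}).
This makes the space of twisted arcs smooth at the constant arc, whatever the higher order terms of the action are.
Each such cover then contributes as much as a smooth point does.
Since these covers have $\kappa$ moduli, the minimal log discrepancy drops by at least $\kappa$.

Section \ref{sec:prelim} collects definitions and the results that we quote.
Sections \ref{sec:tame} and \ref{sec:wild} treat twisted arcs in characteristic zero and for wild actions, respectively.
Section \ref{sec:simple} deals with simple groups, and Section \ref{sec:main} contains the proofs of the main theorems.

\section*{Notation}
\begin{itemize}
\item Our terminology on singularities is that of \cite{KM98} and \cite{Kol13}.
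\item A finite group acts \emph{freely in codimension one} if the fixed locus of each non-trivial element has codimension at least two.
\item We replace varieties by invariant affine neighborhoods of the given fixed point whenever this is convenient.
\end{itemize}

\section{Log discrepancies and finite covers}\label{sec:prelim}

Let $X$ be a normal $\bQ$-Gorenstein variety of dimension $n\ge2$.
We write $a_E(X)$ for the log discrepancy of a prime divisor $E$ over $X$.
A \emph{divisorial valuation} is a valuation $v=\ell\ord_E$ with $\ell\in\bQ_{>0}$, and we set $A_X(v):=\ell\, a_E(X)$.
The notation $A_{X,\Delta}(v)$ for a pair is analogous.
We call $v$ \emph{integral} if it takes integer values.
A non-trivial restriction of a divisorial valuation to a subfield is divisorial, by Abhyankar's inequality and \cite[Lemma 2.45]{KM98}.

The number $\mld_x(X)$ is the infimum of $a_E(X)$ over all $E$ with center $x$.
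It equals $-\infty$ as soon as one of these numbers is negative \cite[Corollary 2.31]{KM98}.
Therefore
\begin{equation}\label{eq:mld}
\mld_x(X)=\inf\{A_X(v)\mid v \text{ is an integral divisorial valuation with center } x\}.
\end{equation}

\begin{lem}[cf.\ {\cite[2.42]{Kol13}}]\label{lem:cover}
Let $\pi\colon Y\to X$ be a finite surjective morphism of normal $\bQ$-Gorenstein varieties that is \'etale in codimension one.
Let $w$ be a divisorial valuation on $Y$, and let $v$ be its restriction to $k(X)$.
Then $A_X(v)\le A_Y(w)$, with equality in characteristic zero.
In particular, $\mld_{\pi(y)}(X)\le\mld_y(Y)$ for every closed point $y\in Y$.
\end{lem}

\begin{defi}\label{defi:hq}
We call $x\in X$ a \emph{hyperquotient singularity} if it is \'etale locally isomorphic to $Y/G$ at the image of $y$, where
\begin{itemize}
\item $Y$ is a normal affine variety that is a local complete intersection at a closed point $y$, and
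\item $G$ is a finite group that fixes $y$ and acts on $Y$ freely in codimension one.
\end{itemize}
Smooth points are included.
\end{defi}

Our statements are \'etale local, so we will assume $X=Y/G$.
For every subgroup $H\subset G$, the quotient $Y/H$ is $\bQ$-Gorenstein near the image of $y$, as one sees by taking the norm of a generator of $\omega_Y$.
We abbreviate its minimal log discrepancy at that point to $\mld(Y/H)$.
Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:sub}
\mld(Y/G)\le\mld(Y/H)\le\mld_y(Y).
\end{equation}

\begin{defi}
Suppose that $\operatorname{char}k=0$.
A singular point $y\in Y$ of dimension $n$ is \emph{compound Du Val} if there are $h_1,\dots,h_{n-2}\in\fm_y$ such that $\cO_{Y,y}/(h_1,\dots,h_{n-2})$ is a Du Val surface singularity.
\end{defi}

Such a point is a hypersurface singularity.
It is klt by inversion of adjunction \cite[Theorem 5.50]{KM98}.

\begin{thm}[Ishii--Reguera]\label{thm:IR}
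Let $Y$ be a normal variety of dimension $n\ge2$ that is a local complete intersection at a singular closed point $y$.
\begin{enumerate}
\item We have $\mld_y(Y)\le n-1$.
\item If $\operatorname{char}k=0$, then equality holds if and only if $y\in Y$ is compound Du Val.
\end{enumerate}
\end{thm}

For normal local complete intersections, the usual and the Mather--Jacobian log discrepancies agree.
Thus (1) follows from the inversion of adjunction in arbitrary characteristic \cite{IR17}, applied to the blow-up of $y$ in a minimal embedding.
Part (2) is the normal case of \cite[Theorem 3.26]{IR13}.

We also use the following result on the arc space $B_\infty$ of a smooth variety $B$.

\begin{thm}[{\cite[Section 2]{ELM04}}]\label{thm:ELM}
Suppose that $\operatorname{char}k=0$.
Let $h_1,\dots,h_c$ be non-zero regular functions on $B$, and let $m_1,\dots,m_c\ge1$.
Let $C$ be an irreducible component of $\bigcap_i\Cont^{\ge m_i}(h_i)\subset B_\infty$.
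Then the order along the generic arc of $C$ is an integral divisorial valuation $v_C$, and $A_B(v_C)=\operatorname{codim}C$.
\end{thm}

\section{Twisted arcs of hypersurfaces}\label{sec:tame}

In this section $\operatorname{char}k=0$.
Let $(Y,y,G)$ be as in Definition \ref{defi:hq}, and suppose that $y\in Y$ is smooth or compound Du Val.

\begin{lem}\label{lem:embed}
After shrinking $Y$, there are a smooth affine $G$-variety $M\supset Y$ of dimension $n+1$, an equation $f$ of $Y$ in $M$, and a character $\chi$ of $G$ with $g^*f=\chi(g)f$ for all $g$.
They can be chosen so that $\chi=1$ or $f\in\fm_{M,y}^2$.
\end{lem}

\begin{proof}
If $Y$ is smooth, take $M=Y\times\bA^1$ with the trivial action on $\bA^1$.
Otherwise, embed $Y$ equivariantly in a representation of $G$ with $y=0$, and let $I$ be its ideal.
Choose a $G$-stable subspace of $I$ that maps isomorphically onto $(I+\fm_0^2)/\fm_0^2$, and let $M$ be its zero locus near $0$.
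The ideal $I_Y$ of $Y$ in $M$ is principal at $y$ and lies in $\fm_{M,y}^2$.
We take for $f$ an equivariant lift of a generator of $I_Y/\fm_{M,y}I_Y$.
\end{proof}

Set $V:=T_yM$.
An equivariant splitting of $\fm_{M,y}\to V^*$ gives an equivariant morphism $M\to V$.
After shrinking, it is \'etale and $y$ is the only point over $0$.

Fix a primitive $d$-th root of unity $\zeta_d$ for each $d$.
For $g\in G$ of order $d$, choose a basis $x_1,\dots,x_{n+1}$ of $V^*$ with $g^*x_i=\zeta_d^{a_i}x_i$ and $0<a_i\le d$.
Let $\nu(g)$ be the weighted order of $f\in k[[x_1,\dots,x_{n+1}]]$ when $x_i$ has weight $a_i/d$.
We set
\[
\alpha(g):=\sum_i\frac{a_i}{d},\qquad b(g):=\alpha(g)-\nu(g),\qquad \rho(g):=\operatorname{rank}(g-1\colon V\to V).
\]
Note that $\chi(g)=\zeta_d^{\,d\nu(g)}$.

\begin{lem}\label{lem:sum}
For $g\ne1$, we have
\[
b(g)+b(g^{-1})=2n+2-\rho(g)-\nu(g)-\nu(g^{-1}).
\]
Moreover, the following hold.
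\begin{enumerate}
\item Suppose $\chi(g)=1$. Then $\nu(g)$ and $\nu(g^{-1})$ are positive integers, $\dim_yY^g\ge n-\rho(g)$, and $\rho(g)\ge2$.
\item Suppose $\chi(g)\ne1$. Then $\nu(g)+\nu(g^{-1})$ is a positive integer, $\dim_yY^g=n+1-\rho(g)$, and $\rho(g)\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
A coordinate fixed by $g$ contributes $2$ to $\alpha(g)+\alpha(g^{-1})$, and any other coordinate contributes $1$.
This gives the formula.
The integrality statements follow from $\chi(g)=\zeta_d^{\,d\nu(g)}$.
The fixed locus $M^g$ is smooth of dimension $n+1-\rho(g)$ at $y$.
The function $f$ cuts out $Y^g$ in $M^g$, and it vanishes identically on $M^g$ if $\chi(g)\neq1$.
The bounds on $\rho(g)$ follow from $\dim Y^g\le n-2$.
\end{proof}

In particular, $G$ acts on $M$ freely in codimension one near $y$.

The next proposition is an instance of the inversion of adjunction of Nakamura and Shibata (see \cite{NS25} for invariant equations and \cite{NS26} for semi-invariant ones).
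We give a direct proof in the form that we need.
Step 1 uses their substitution $x_i\mapsto t^{a_i/d}x_i$, and Step 2 follows the proof of \cite[Proposition 4.3]{GNS26}.

\begin{prop}\label{prop:tame}
For every $g\in G$, we have $\mld(Y/G)\le b(g)$.
\end{prop}

\begin{proof}
By \eqref{eq:sub}, we may assume $G=\langle g\rangle$.
Set $Q:=M/G$ and $X:=Y/G\subset Q$.
The prime divisor $X$ is $\bQ$-Cartier on $Q$, and its pull-back to $M$ is $Y$.

\medskip
\noindent\textbf{Step 1.}
We show that for each $m\ge1$, there is an integral divisorial valuation $v$ on $Q$ with center $x$ such that
\begin{equation}\label{eq:deep}
A_Q(v)\le\alpha(g)+m,\qquad v(X)\ge\nu(g)+m.
\end{equation}

Consider
\[
\widetilde B:=\Spec\cO(M)[s,\xi_1,\dots,\xi_{n+1}]/(x_i-s^{a_i}\xi_i).
\]
It is \'etale over $\bA^{n+2}_{s,\xi}$.
Its open subset $\{s\ne0\}$ is $M\times\mathbb G_m$, and its divisor $\{s=0\}$ is $\bA^{n+1}_\xi$.
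Let $G$ act on $\widetilde B$ by $g^*s=\zeta_ds$ and $g^*\xi_i=\xi_i$.
This action fixes $\{s=0\}$ pointwise and is free elsewhere.
Hence $B:=\widetilde B/G$ is smooth, with \'etale coordinates $t:=s^d,\xi_1,\dots,\xi_{n+1}$.

The function $F:=s^{-d\nu(g)}f$ is regular and invariant, so it lies in $\cO(B)$.
The closure of $\{y\}\times\mathbb G_m$ defines an arc of $B$ along which $t$ has order one and $F$ vanishes identically.
Let $C$ be an irreducible component of $\Cont^{\ge1}(t)\cap\Cont^{\ge m}(F)$ that contains this arc.
This locus is defined by $1+m$ equations.
Therefore Theorem \ref{thm:ELM} gives
\[
v_C(t)=1,\qquad v_C(F)\ge m,\qquad A_B(v_C)\le1+m.
\]

Let $w$ be an extension of $v_C$ to $k(\widetilde B)=k(M)(s)$, so that $w(s)=1/d$.
Let $w_M$ and $v$ be the restrictions of $w$ to $k(M)$ and $k(Q)$.
Since $k(Q)\subset k(B)$, the valuation $v$ is integral.
Its center is $x$, and
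\[
v(X)=w(f)=\nu(g)+v_C(F)\ge\nu(g)+m.
\]

We have
\[
dx_1\wedge\dots\wedge dx_{n+1}\wedge\frac{ds}{s}
=\frac1d\, s^{\sum a_i}\,d\xi_1\wedge\dots\wedge d\xi_{n+1}\wedge\frac{dt}{t}.
\]
It follows that
\[
A_{M\times\bA^1,\{s=0\}}(w)=\alpha(g)+A_{B,\{t=0\}}(v_C)\le\alpha(g)+m.
\]
On the other hand, write $w_M=\ell\ord_E$ for a divisor $E$ on a normal model $M'$ of $M$.
The pair $(M'\times\bA^1,E\times\bA^1+\{s=0\})$ has simple normal crossings at the center of $w$, so $w$ has non-negative log discrepancy with respect to it.
This gives
\[
A_{M\times\bA^1,\{s=0\}}(w)\ge A_M(w_M)=A_Q(v),
\]
where the equality is Lemma \ref{lem:cover}.
Thus \eqref{eq:deep} holds.

\medskip
\noindent\textbf{Step 2.}
The action is free at the codimension one points of $Y$, so $(K_Q+X)|_X=K_X$.
Since $X$ is klt, the pair $(Q,X)$ is plt near $x$ by \cite[Theorem 5.50]{KM98}.
Take a log resolution $\mu\colon Q'\to Q$ of $(Q,X)$ such that $\mu^{-1}(x)$ is a divisor.
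Let $X'$ be the strict transform of $X$.
Let $E_i$ be the exceptional divisors, and let $c_i>0$ be their log discrepancies with respect to $(Q,X)$.

For $v$ as in Step 1, the log canonicity of $(Q',X'+\sum E_i)$ gives
\[
\sum_ic_i\,v(E_i)\le A_{Q,X}(v)\le b(g).
\]
Hence the integers $v(E_i)$ are bounded independently of $m$, whereas $v(X)\ge m$.
For large $m$, we therefore have $v(X')>0$.
Then the center of $v$ on $Q'$ lies in $X'\cap E_j$ for some $E_j\subset\mu^{-1}(x)$, and $c_j\le b(g)$.
By adjunction, a component of $X'\cap E_j$ is a divisor over $X$ with center $x$ and log discrepancy $c_j$.
\end{proof}

\section{Twisted arcs of wild actions}\label{sec:wild}

In this section $\operatorname{char}k=p>0$.
Let $\Gamma\simeq(\bZ/p\bZ)^\kappa$ with $\kappa\ge1$, and set $q:=p^\kappa$.
Suppose that $\Gamma$ acts freely in codimension one on a smooth affine variety $Y$ of dimension $n$ and fixes a closed point $y$.
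Let $x\in X:=Y/\Gamma$ be the image of $y$.
Our goal is the following statement.

\begin{prop}\label{prop:wild}
There is an integral divisorial valuation $v$ on $X$ with center $x$ and $A_X(v)\le n-\kappa$.
\end{prop}

\subsection{A family of weakly ramified covers}

Let $T\subset\bA^\kappa$ be the affine open subset parametrizing the injective homomorphisms $\iota\colon\Gamma\to(k,+)$.
Let $\Gamma$ act on $T\times\mathbb P^1$ by $\gamma^*u=u+\iota(\gamma)$, where $u$ is the coordinate of $\mathbb P^1$.
We set
\[
P(u):=\prod_{\gamma\in\Gamma}\bigl(u+\iota(\gamma)\bigr),\qquad s:=\frac1u,\qquad t:=\frac1{P(u)}.
\]
Let $S:=T\times\bA^1_t$, and let $\widetilde S\subset T\times\mathbb P^1$ be its preimage.
The morphism $\widetilde S\to S$ is the quotient by $\Gamma$, and it is a torsor over $\{t\ne0\}$.
The function $s$ is regular on $\widetilde S$, and $t$ is a unit times $s^q$.
Let $J:=s\,\cO(\widetilde S)$.

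Over a closed point $\iota\in T$, completion along $t=0$ gives a Galois extension $k((s))/k((t))$ with group $\Gamma$.
We denote it by $L_\iota$.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item The $\cO(S)[\Gamma]$-module $J$ is free of rank one, and $J^\Gamma=t\,\cO(S)$.
\item If $L_\iota$ and $L_{\iota'}$ are $\Gamma$-equivariantly isomorphic over $k((t))$, then $\iota=\iota'$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1).
For $0\le j<q$, the function $u^j/P(u)$ vanishes to order $q-j$ along $\{s=0\}$.
Hence these $q$ functions form a basis of $J$ along $\{t=0\}$.
They also form a basis over $\{t\ne0\}$, where $\widetilde S$ is defined by $P(u)=1/t$.
The differences $\iota(\gamma)-\iota(\gamma')$ for $\gamma\ne\gamma'$ are units on $T$.
By partial fractions, the conjugates $\gamma^*s=1/(u+\iota(\gamma))$ therefore form a basis of $J$ too.
The formula for $J^\Gamma$ is clear.

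We prove (2).
The condition $t\equiv s^q\pmod{s^{q+1}}$ determines the uniformizer $s$ of $L_\iota$ modulo $s^2$.
We have $\gamma^*s\equiv s-\iota(\gamma)s^2\pmod{s^3}$.
This congruence is unchanged when $s$ is replaced by a uniformizer that agrees with it modulo $s^2$.
Thus $L_\iota$ determines $\iota$.
\end{proof}

\subsection{The scheme of twisted arcs}

Let $\fm\subset\cO(Y)$ be the ideal of $y$.
For an $\cO(S)$-algebra $R$, we regard $J\otimes_{\cO(S)}R$ as a non-unital $k$-algebra with an action of $\Gamma$.
Consider the functor
\[
R\longmapsto\{\Gamma\text{-equivariant homomorphisms of non-unital $k$-algebras }\fm\to J\otimes R\}.
\]
Since $J$ is finite free over $\cO(S)$, this functor is represented by an affine $S$-scheme $\mathcal B$ of finite type.
The zero homomorphism defines a section $o\colon S\to\mathcal B$.

The universal homomorphism gives an equivariant morphism $\Phi\colon\mathcal B\times_S\widetilde S\to Y$.
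It descends to a morphism $\varphi\colon\mathcal B\to X$ that maps $\{t=0\}$ to $x$.
Over $\{t\ne0\}$, the ideal $J$ is the unit ideal and $\widetilde S\to S$ is a torsor.
There $\mathcal B$ is the twisted form $(Y\times\widetilde S)/\Gamma$, and hence
\begin{equation}\label{eq:generic}
(\Phi,\mathrm{pr}_2)\colon\mathcal B\times_S\widetilde S\to Y\times\widetilde S
\quad\text{is an isomorphism over }\{t\ne0\}.
\end{equation}

\begin{lem}\label{lem:B}
There is an irreducible open subset $B\subset\mathcal B$ with the following properties.
\begin{enumerate}
\item The morphism $B\to S$ is smooth of relative dimension $n$, and $B_0:=B\cap\{t=0\}$ is non-empty and irreducible.
\item The pull-back by $\varphi$ of a local generator of $\cO_X(rK_X)$ is $t^{rn}$ times a generator of $\omega_{B/S}^{\otimes r}$. Here $r$ is any positive integer such that $rK_X$ is Cartier at $x$.
\end{enumerate}
\end{lem}

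\begin{proof}
Fix a closed point $b$ of $o(S)$ with $t=0$.
We first show that $\mathcal B\to S$ is smooth at $b$.

Let $R\to R/I$ be a small extension of local Artinian $\cO(S)$-algebras with residue field $k$.
Let $\phi\in\mathcal B(R/I)$ be a point that reduces to $b$.
Apply the formal smoothness of $\cO(Y)=k\oplus\fm$ to the square-zero extension
\[
k\oplus(J\otimes R)\to k\oplus(J\otimes R/I).
\]
It shows that $\phi$ has a lift, which need not be equivariant.
Since $\phi$ reduces to the zero map, $\fm$ acts as zero on $J\otimes I$.
So the lifts form a torsor under $T_yY\otimes_k(J\otimes I)$.
This is a free $k[\Gamma]$-module by Lemma \ref{lem:free}(1).
Its first cohomology therefore vanishes, and an equivariant lift exists.
This proves smoothness at $b$.

The same description shows that the relative tangent module along $o$ is $(T_yY\otimes J)^\Gamma$, which has rank $n$.
Thus a small neighborhood $B$ of $b$ satisfies (1).

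For (2), we compute the Jacobian determinant of $\Phi$ relative to $\widetilde S$ on the smooth variety $B\times_S\widetilde S$.
By \eqref{eq:generic}, it is a unit outside the prime divisor $\{s=0\}$.
It is therefore a unit times a power of $s$, and the exponent can be computed along $o$.
There the differential is the natural map
\[
(T_yY\otimes J)^\Gamma\otimes_{\cO(S)}\cO(\widetilde S)\longrightarrow T_yY\otimes\cO(\widetilde S).
\]
Since $\Gamma$ is a $p$-group, $T_yY$ has a filtration whose graded pieces are trivial representations of dimension one.
The functor $(-\otimes J)^\Gamma$ is exact by Lemma \ref{lem:free}(1).
Hence the map above is triangular.
Each diagonal entry is the inclusion $t\,\cO(\widetilde S)\subset\cO(\widetilde S)$, because $J^\Gamma=t\,\cO(S)$.
The determinant is thus a unit times $t^n$.

Finally, $Y\to X$ is \'etale in codimension one, so a generator of $\cO_X(rK_X)$ pulls back to a generator of $\omega_Y^{\otimes r}$.
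This proves (2), after shrinking $B$.
\end{proof}

\subsection{A dimension count}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
The morphism $\varphi\colon B\to X$ is dominant by \eqref{eq:generic}.
Let $v$ be the restriction of $\ord_{B_0}$ to $k(X)$.
It is an integral divisorial valuation with center $x$, and we write $v=\ell\ord_E$.

Choose a smooth affine variety $X'$ with a birational morphism to $X$ on which $E$ is a divisor.
We may assume that $X'$ has \'etale coordinates $z_1,\dots,z_n$ with $E=\{z_1=0\}$.
We may also assume that $X'\setminus E$ maps into the locus over which $Y\to X$ is a torsor.
After shrinking $B$ around the generic point of $B_0$, the morphism $\varphi$ lifts to $X'$, and $z_1=t^\ell w$ for a unit $w$ on $B$.
Set
\[
\psi:=(w,z_2,\dots,z_n)\colon B\to\bA^n.
\]

Relative to $S$, we have $dz_1=t^\ell dw$.
Hence a generator of $\cO_X(rK_X)$ pulls back to a unit times
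\[
t^{r\ell a_E(X)}\,(dw\wedge dz_2\wedge\dots\wedge dz_n)^{\otimes r}.
\]
Compare this with Lemma \ref{lem:B}(2).
After shrinking $B$ again, the Jacobian determinant of $\psi$ relative to $S$ is a unit times $t^e$, where $e\in\bZ_{\ge0}$ and
\[
A_X(v)=n-e.
\]
It remains to prove $e\ge\kappa$.

By a \emph{section} we mean a pair $(\iota,\sigma)$, where $\iota\in T(k)$ and $\sigma\colon\Spec k[[t]]\to B$ is a morphism over $\{\iota\}\times\bA^1_t$.
It determines a point $\psi(\sigma)\in k[[t]]^n$.
We claim that the map $(\iota,\sigma)\mapsto\psi(\sigma)$ has finite fibers.

Indeed, $\psi(\sigma)$ determines the values of $z_1,\dots,z_n$ on $\sigma$.
So it determines the arc $\varphi\circ\sigma$ up to finitely many choices.
The generic point of this arc lies in the locus where $Y\to X$ is a torsor.
By the definition of $\mathcal B$, the section $\sigma$ is an equivariant map $\Spec k[[s]]\to Y$ lying over this arc.
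It therefore identifies the pull-back of the torsor with $\Spec L_\iota$.
By Lemma \ref{lem:free}(2), the arc determines $\iota$.
It then determines $\sigma$ up to $q$ choices.
This proves the claim.

Fix $m\ge2e$, and let $B_m$ be the variety of sections modulo $t^{m+1}$.
Since $B\to S$ is smooth, $B_m$ is an $\bA^{nm}$-bundle over $B_0$.
Hence $\dim B_m=\kappa+n(m+1)$.
Consider the induced morphism
\[
\psi_m\colon B_m\to\bA^{n(m+1)}.
\]
We show that its fibers have dimension at most $e$, which gives $\kappa\le e$.

Take a closed point of the target, and lift it to $\beta\in k[[t]]^n$.
Since $m+1>2e$, Hensel's lemma shows that every point of the fiber agrees modulo $t^{m+1-e}$ with a section $(\iota,\sigma)$ satisfying $\psi(\sigma)=\beta$.
By the claim, there are only finitely many such sections.
Fix one of them.
In \'etale coordinates on $B$ over $S$, the jets that agree with it modulo $t^{m+1-e}$ are
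\[
\sigma+t^{m+1-e}\eta,\qquad\eta\in\bigl(k[t]/(t^e)\bigr)^n.
\]
Since $2(m+1-e)\ge m+1$, such a jet lies in the fiber exactly when $d\psi_\sigma(\eta)\equiv0\pmod{t^e}$.
The determinant of $d\psi_\sigma$ has order $e$.
By the Smith normal form, the solutions $\eta$ form a vector space of dimension $e$.
\end{proof}

\section{Quotients by simple groups}\label{sec:simple}

In this section $\operatorname{char}k=0$.
Cyclic groups of prime order count as simple groups.

\begin{lem}\label{lem:linear}
Let $G\subset\operatorname{SL}(V)$ be a finite simple group such that $\operatorname{rank}(g-1)=2$ for every $g\ne1$.
Then $V/G$ is a hypersurface.
\end{lem}

\begin{proof}
Each $g\neq1$ has eigenvalues $\lambda,\lambda^{-1},1,\dots,1$.
Regarding characters as complex valued, we see that $\operatorname{tr}(g)$ is real and at least $\dim V-4$.
The identity has larger trace, so
\[
\dim V^G=\frac1{|G|}\sum_{g\in G}\operatorname{tr}(g)>\dim V-4.
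\]
Thus $V=V^G\oplus W$ with $\dim W\in\{2,3\}$.
If $\dim W=2$, then $W/G$ is a Du Val singularity.

Suppose $\dim W=3$.
Then $G$ is not cyclic, so it has no non-trivial character of degree one, and $W$ is irreducible.
Its character is real and its dimension is odd, so $G\subset\operatorname{SO}(W)$.
Hence $G$ is the icosahedral group, and $G\times\{\pm1\}$ is generated by reflections.
The Cohen--Macaulay ring $k[W]^G$ is free of rank two over the polynomial ring $k[W]^{G\times\{\pm1\}}$, with $1$ as part of a basis.
So it is generated by four elements.
\end{proof}

\begin{prop}\label{prop:simple}
Let $(Y,y,G)$ be as in Definition \ref{defi:hq}, with $G$ simple and $\mld(Y/G)\ge n-1$.
Then $Y/G$ is a local complete intersection at the image of $y$.
\end{prop}

\begin{proof}
By \eqref{eq:sub} and Theorem \ref{thm:IR}, the point $y\in Y$ is smooth or compound Du Val.
We use the notation of Section \ref{sec:tame}.
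For $g\ne1$, Proposition \ref{prop:tame} gives $b(g)\ge n-1$ and $b(g^{-1})\ge n-1$.
By Lemma \ref{lem:sum}, we obtain
\begin{equation}\label{eq:four}
\rho(g)+\nu(g)+\nu(g^{-1})\le4.
\end{equation}

Suppose first that $\chi\ne1$.
Then $G$ is cyclic of prime order $d$, and $f\in\fm_{M,y}^2$.
Choose $g\in G$ with $\chi(g)=\zeta_d$.
We have $\nu(g)\equiv1/d\pmod{\bZ}$.
Since $f$ has no linear term, we also have $\nu(g)\ge2/d$.
Hence $\nu(g)>1$, and the integer $\nu(g)+\nu(g^{-1})$ is at least $2$.
As $\rho(g)\ge3$ by Lemma \ref{lem:sum}(2), this contradicts \eqref{eq:four}.

Therefore $\chi=1$.
By Lemma \ref{lem:sum}(1), equality holds in \eqref{eq:four} for every $g\ne1$.
It follows that $\rho(g)=2$, $\nu(g)=1$ and $b(g)=n-1$.
Then $\alpha(g)=n$ is an integer, so $g$ has determinant one on $V$.

By Lemma \ref{lem:linear}, the quotient $M/G$ has a hypersurface singularity at the image of $y$.
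The subvariety $Y/G\subset M/G$ is defined by the single invariant equation $f$, so it is a local complete intersection.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{thm}\label{thm:cDV}
Suppose that $\operatorname{char}k=0$, and let $x\in X$ be a hyperquotient singularity of dimension $n\ge2$.
If $\mld_x(X)\ge n-1$, then $x\in X$ is smooth or compound Du Val.
\end{thm}

\begin{proof}
Write $X=Y/G$.
By Theorem \ref{thm:IR}, it is enough to show that $X$ is a local complete intersection at $x$.
We use induction on $|G|$.
The case $G=1$ is trivial, and the case of a simple group is Proposition \ref{prop:simple}.

Otherwise, take a normal subgroup $N$ with $1\ne N\ne G$.
By \eqref{eq:sub}, we have $\mld(Y/N)\ge n-1$.
So $Y/N$ is a local complete intersection at the image of $y$, by induction.
The group $G/N$ acts on $Y/N$ freely in codimension one, with quotient $X$.
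We conclude by applying the induction hypothesis to this action.
\end{proof}

\begin{thm}\label{thm:index}
Suppose that $\operatorname{char}k=0$.
Let $x\in X$ be a singular hyperquotient point of dimension $n\ge2$ and index $r$ with $\mld_x(X)>n-2$.
Then its index one cover is smooth or compound Du Val.
If $K_X$ is Cartier in codimension two, then $\mld_x(X)=n-2+\frac1r$.
\end{thm}

\begin{proof}
Write $X=Y/G$, and let $\varepsilon$ be the character by which $G$ acts on $\omega_Y\otimes k(y)$.
Then $\varepsilon$ has order $r$, and the index one cover is $Y/\ker\varepsilon$.
Its minimal log discrepancy is an integer, and it is greater than $n-2$ by \eqref{eq:sub}.
So Theorem \ref{thm:cDV} gives the first assertion.

If $r=1$, the second assertion follows from Theorem \ref{thm:IR}.
Assume $r\ge2$.
Replacing $Y$ by the index one cover, we may assume that $G$ is cyclic of order $r$ and that Section \ref{sec:tame} applies.
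Choose a generator $g$ with $\varepsilon(g)=\zeta_r$.
The sheaf $\omega_Y$ is generated by the residue of $dx_1\wedge\dots\wedge dx_{n+1}/f$.
Hence $b(g^{\pm1})\equiv\pm1/r\pmod{\bZ}$.

Since $\mld_x(X)\in\frac1r\bZ$, we have $\mld_x(X)\ge n-2+\frac1r$.
Suppose that this inequality is strict.
Then Proposition \ref{prop:tame} and the congruences give
\[
b(g)\ge n-1+\frac1r,\qquad b(g^{-1})\ge n-1-\frac1r.
\]
Thus \eqref{eq:four} holds for $g$.
By Lemma \ref{lem:sum}, we have $\rho(g)=2$ if $\chi(g)=1$, and $\rho(g)=3$ otherwise.
In both cases, $g$ fixes a subvariety $Z\ni y$ of codimension two in $Y$.

At every point of $Z$, the element $g$ acts on the fiber of $\omega_Y$ by $\zeta_r\ne1$.
So $\omega_Y$ has no invariant generator at the generic point of $Z$.
This means that $K_X$ is not Cartier at the image of that point, a contradiction.
\end{proof}

\begin{rmk}
The assumption on $K_X$ in Theorem \ref{thm:index} holds if $X$ is canonical, and it cannot be dropped.
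For example, the product of the surface singularity $\frac13(1,1)$ with $\bA^{n-2}$ has index $3$ and minimal log discrepancy $n-2+\frac23$.
\end{rmk}

\begin{thm}\label{thm:smooth}
Let $x\in X$ be a hyperquotient singularity of dimension $n\ge2$, presented as $Y/G$ at the image of a fixed point $y$.
\begin{enumerate}
\item If $X$ is singular at $x$, then $\mld_x(X)\le n-1$.
\item Suppose that $\operatorname{char}k=p>0$, that $Y$ is smooth at $y$, and that $G$ contains $(\bZ/p\bZ)^\kappa$.
Then $\mld_x(X)\le n-\kappa$. In particular, $X$ is not log canonical at $x$ if $\kappa>n$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from \eqref{eq:sub} if $\kappa=0$.
For $\kappa\ge1$, it follows from \eqref{eq:mld}, \eqref{eq:sub} and Proposition \ref{prop:wild}.

We prove (1).
If $Y$ is singular at $y$, we conclude by \eqref{eq:sub} and Theorem \ref{thm:IR}(1).
Suppose that $Y$ is smooth at $y$.
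Then $G\ne1$, and by \eqref{eq:sub} we may assume that $G=\langle g\rangle$ has prime order $d$.
If $d=\operatorname{char}k$, we apply (2) with $\kappa=1$.

Otherwise, choose local coordinates $x_1,\dots,x_n$ at $y$ with $g^*x_i=\zeta^{a_i}x_i$ and $0<a_i\le d$, where $\zeta$ is a primitive $d$-th root of unity.
The monomial valuation with weights $a_i/d$ restricts to an integral valuation on $X$.
By Lemma \ref{lem:cover}, we get $\mld_x(X)\le\sum a_i/d$.
The same argument applies to $g^{-1}$.
At least two of the $a_i$ differ from $d$, so the two bounds add up to at most $2n-2$.
Hence $\mld_x(X)\le n-1$.
\end{proof}

Since a smooth point has minimal log discrepancy $n$, Theorems \ref{thm:cDV} and \ref{thm:smooth}(1) prove Conjecture \ref{conj:main} for hyperquotient singularities.

\begin{rmk}
The bound in Theorem \ref{thm:smooth}(2) is attained for every $\kappa\ge1$.
In characteristic two, the rational double point $D_4^1$ is the quotient of a smooth surface germ by an involution with an isolated fixed point \cite{Art75}.
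The product of $\kappa$ copies of it is a quotient by $(\bZ/2\bZ)^\kappa$ of dimension $n=2\kappa$.
It has a crepant resolution whose central fiber has dimension $\kappa$, so its minimal log discrepancy is $n-\kappa$.
\end{rmk}

\end{document}
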